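\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{THM}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Tay}{\mathsf{T}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}

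\begin{document}

\title{Neighborhoods of curves with prescribed normal bundle and number of foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be a vector bundle of rank $n-1$ on a smooth projective curve $C$ of genus $g$, and let $0\leq \ell\leq n$. We ask whether $C$ has a germ of neighborhood with normal bundle $N$ and exactly $\ell$ codimension one foliations. For $g\geq 2$ this is so if and only if $N$ has a subbundle of non-negative degree, and for $g=0$ if and only if it has a subbundle of positive degree. When formal foliations are counted too, the second criterion is valid in every genus. In our examples every distribution, of any codimension, is an intersection of some of the $\ell$ foliations. For curves with ample normal bundle, and for all connected curves in $\Pp^n$, the neighborhood can moreover be prescribed up to any finite order.
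\end{abstract}

\maketitle

\section*{Introduction}

Let $(S,C)$ be the germ of a complex manifold of dimension $n\geq 2$ along a compact connected curve. If the germ is algebraic, or if $C$ can be contracted, there are infinitely many singular holomorphic foliations on it. Other germs may have very few. Falla Luza and Loray \cite{FL} found surfaces containing a rational curve of any positive self-intersection and carrying no foliation, convergent or formal. With Pereira \cite{FLP}, they obtained germs without foliations of any codimension along an arbitrary smooth curve, for certain ample normal bundles. For elliptic curves in surfaces with torsion normal bundle, germs with two, one or no foliations appear in the work of Loray, Thom, Touzet and Voronin \cite{LTT,LTV}; see also \cite{Mis,Tho} for divergence phenomena in degree zero.

Falla Luza and Rosas \cite{FR} recently proved that, for every connected curve $C\subset\Pp^n$ and every $0\leq\ell\leq n$, some $n$-dimensional germ along a copy of $C$ has exactly $\ell$ codimension one distributions, all of them integrable. They also showed that a finite number of such distributions never exceeds $n$. For smooth $C$ their germ has normal bundle $N_{C|\Pp^n}\otimes\OO_C(p)$; in dimension two, for instance, the theorem concerns plane curves of degree $d$ with self-intersection $d^2+1$. The purpose of this paper is to find out which curves and which normal bundles can occur.

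We fix some terminology. A \emph{distribution} of codimension $q$, $1\leq q\leq n-1$, on $(S,C)$ is given by a non-zero holomorphic $q$-form with values in a line bundle, satisfying the Pl\"ucker relations. Two forms give the same distribution if they are \emph{proportional}, that is, if the $2\times2$ minors of their coefficients vanish. A \emph{foliation} is an integrable distribution. \emph{Formal} distributions and foliations are defined in the same way over $\hO_S=\varprojlim\OO_S/\II^j$, where $\II$ is the ideal of $C$; the line bundle is then formal as well. The partial derivatives of a formal function restrict to holomorphic functions on the branches of $C$, so the identity principle holds even if $C$ is singular:

\smallskip
\noindent$(\star)$ \emph{A section of a locally free $\hO_S$-module over a connected open subset of $C$ is zero as soon as its Taylor series vanishes at one point.}
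\smallskip

We say that $(S,C)$ is \emph{of type $\ell$} if it carries codimension one foliations $\FF_1,\dots,\FF_\ell$, with generically independent conormal directions, such that for each $q$ every distribution of codimension $q$ is the intersection of $q$ of them. It is \emph{formally of type $\ell$} if this is also true of every formal distribution. On a germ of type $\ell$, all small connected neighborhoods of $C$ have exactly $\binom{\ell}{q}$ distributions of codimension $q$, and these are foliations. Finally, $\mu^+(N)$ denotes the largest slope of a non-zero subbundle of a vector bundle $N$.

\begin{THM}\label{thm:A}
Let $C$ be a smooth connected projective curve of genus $g$, let $N$ be a vector bundle of rank $n-1\geq1$ on $C$, and let $\ell\in\{0,\dots,n\}$. Consider the germs $(S,C)$ with $N_{C|S}\simeq N$.
\begin{enumerate}[(1)]
\item One of them is formally of type $\ell$ if and only if $\mu^+(N)>0$.
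\item If $g\geq2$, one of them is of type $\ell$ if and only if $\mu^+(N)\geq0$.
\item If $g=0$, one of them is of type $\ell$ if and only if $\mu^+(N)>0$.
\item If $g=1$, one of them is of type $\ell$ if $\mu^+(N)>0$ or if $N$ has a torsion line subbundle, and none is if $\mu^+(N)<0$.
\end{enumerate}
In each case of non-existence, all these germs carry infinitely many codimension one foliations (formal ones in item (1)).
\end{THM}

The only case left undecided is that of convergent foliations when $g=1$, $\mu^+(N)=0$ and $N$ has no torsion line subbundle. Small divisors intervene there; see Remark \ref{rem:elliptic}.

In the presence of positivity we can prescribe much more than the normal bundle. Two germs $(X,C)$ and $(S,C)$ are \emph{$k$-close} if there are an open cover $(C_a)$ of $C$ and germs of biholomorphisms $\theta_a:(X,C_a)\to(S,C_a)$, fixing $C_a$ pointwise, with $\theta_b^{-1}\theta_a\equiv\id$ modulo $\II^{k+1}$. This is an equivalence relation, and it implies that the $k$-th infinitesimal neighborhoods are isomorphic. For triples $(X,Y,C)$, with $Y$ a submanifold containing $C$, we also ask the $\theta_a$ to match the submanifolds.

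\begin{THM}\label{thm:B}
Let $X$ be a complex manifold of dimension $n\geq 2$ and $C\subset X$ a compact connected curve. Assume that either
\begin{enumerate}[(a)]
\item $X=\Pp^n$, the curve being possibly singular or reducible; or
\item $C$ is smooth and has ample normal bundle in a germ of submanifold $Y\subset X$, $2\leq\dim Y\leq n$.
\end{enumerate}
Then for all $k\geq1$ and $\ell\in\{0,\dots,n\}$ there is a germ $(S,C)$, formally of type $\ell$, which is $k$-close to $(X,C)$. In case (b), $S$ is part of a triple $k$-close to $(X,Y,C)$.
\end{THM}

Together, the two theorems contain the main theorem of \cite{FR}.

Our starting point is an idea of \cite{FLS,FR}: glue by a transcendental map which respects only the coordinate foliations of a blow-up. In those papers the exceptional divisor is attached to a neighborhood in $\Pp^n$ and then contracted. The contraction changes the normal bundle, and $\Pp^n$ is needed in order to extend distributions. We use instead a weighted blow-up, with a large weight along $C$, which leads to the explicit gluing map
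\[
z_1\longmapsto z_1,\qquad z_i\longmapsto z_i\,\Gamma(1+z_i^r/z_1)\quad(2\leq i\leq n),
\]
where $\Gamma$ is Euler's function. This map is the identity to order $r$ along the curve, and its poles consume an amount of positivity of order $1/r$ only. A dimension count in the manner of Andreotti and Hartshorne \cite{And,Har1} then shows that the jets of any distribution along $Y$ are algebraic, and H\"older's theorem on $\Gamma$ leaves only the coordinate foliations. When $\mu^+(N)=0$ there is no positivity to spend. We then raise the degree by a fold map, apply Theorem \ref{thm:B}, and lower the degree again by a generic fold. The main point is that the last operation creates no new distribution.

Section \ref{sec:local} studies the gluing map and Section \ref{sec:gluing} the manifolds built from it. Theorem \ref{thm:B} is proved in Section \ref{sec:B}. Section \ref{sec:folds} deals with folds, and Theorem \ref{thm:A} is proved in Section \ref{sec:A}.

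We put $\mu^-(N)=-\mu^+(N^*)$. Recall that $\mu^+$ is additive under tensor products, as follows from \cite{NS}, and that $N$ is ample if and only if $\mu^-(N)>0$ \cite{Har2}. We use freely the standard fact that germs along the members of an open cover of $C$, glued by a cocycle which fixes $C$ pointwise, define a germ of Hausdorff manifold along $C$.

\section{Local constructions}\label{sec:local}

Fix integers $2\leq d\leq n$ and $r\geq1$. In $\CC^n$ consider the axis $A=\{z_2=\dots=z_n=0\}$ and the subspace $\Pi=\{z_d=z_{d+1}=\dots=z_n\}$, on which $z_1,\dots,z_d$ are coordinates. Put
\[
f_1=z_1,\qquad f_i=z_i^r/z_1\quad(2\leq i\leq n),\qquad df_I=\bigwedge_{i\in I}df_i,
\]
and
\[
\Theta(z)=\big(z_1,\ z_2\Gamma(1+f_2),\ \dots,\ z_n\Gamma(1+f_n)\big).
\]
This is a germ of biholomorphism along $A\setminus\{0\}$, congruent to the identity modulo $(z_2,\dots,z_n)^{r+1}$. It preserves $\Pi$ and each foliation $\{df_i=0\}$. If $\varphi(s)=s\,\Gamma(1+s^r)$ and
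\[
\beta(t,u)=(t^r,tu_2,\dots,tu_n),\qquad h(t,u)=(t,\varphi(u_2),\dots,\varphi(u_n)),
\]
then
\begin{equation}\label{eq:conj}
\Theta\circ\beta=\beta\circ h .
\end{equation}

\begin{lemma}\label{lem:holder}
The series $\varphi^{(j)}(u_i)$, $j\geq0$, $2\leq i\leq d$, are algebraically independent over $\CC(u_2,\dots,u_d)$.
\end{lemma}

\begin{proof}
H\"older's theorem \cite{Hol} says that $\Gamma,\Gamma',\Gamma'',\dots$ are algebraically independent over the rational functions. Hence the $\Gamma^{(j)}(1+s^r)$ are independent over $\CC(s^r)$, and so over $\CC(s)$. Those with $j\leq m$ generate the same extension of $\CC(s)$ as $\varphi,\dots,\varphi^{(m)}$. This settles the case of one variable. The general case follows because products of linearly independent series in separate variables are linearly independent.
\end{proof}

Let $K$ be the fraction field of $\CC[[u_2,\dots,u_d]]$, let $\Lambda=K((t))$, and let $\Lambda_0\subset\Lambda$ be the subfield of elements algebraic over $\CC(t,u_2,\dots,u_d)$. Given a formal $q$-form $\eta$ at the origin in the variables $(t,u_2,\dots,u_n)$, replace these variables by $(t+Z_1,u_2+Z_2,\dots,u_n+Z_n)$ and their differentials by $dZ_1,\dots,dZ_n$. Expand in powers of $Z$, and set $u_i=u_d$ for $i>d$ in the coefficients. The result is a $q$-form $\Tay\eta$ over $\Lambda[[Z]]$, the Taylor expansion of $\eta$ at the generic point of $\{u_d=\dots=u_n\}$. The map $\Tay$ is injective, since setting $t=u=0$ gives back $\eta$.

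Let $M_m(\eta)$ be the finite dimensional $\Lambda$-vector space obtained from $\Lambda[[Z]]\cdot\Tay\eta$ by reducing coefficients modulo $(Z)^{m+1}$. We call it \emph{algebraic} if it is spanned by forms with coefficients in $\Lambda_0[Z]$; equivalently, if the ratios of its Pl\"ucker coordinates belong to $\Lambda_0$.

\begin{prop}\label{prop:local}
Let $\omega\neq0$ be a formal $q$-form at $0\in\CC^n$. If $M_m(h^*\beta^*\omega)$ is algebraic for every $m$, then $\omega$ is proportional to one of the forms $df_I$.
\end{prop}

\begin{proof}
Write $\eta=\beta^*\omega=\sum_{|I|=q} a_I\,du_I$, where $du_1$ stands for $dt$. The shape of $\beta$ gives $a_I\in\CC[u_2,\dots,u_n][[t]]$.

Let $P$ be a polynomial in one variable and $\xi=\sum_{i=2}^nP(u_i)\,\partial/\partial u_i$. By Lemma \ref{lem:holder}, there is a derivation $\partial$ of $K$ over $\CC(u_2,\dots,u_d)$ such that
\[
\partial\big(\varphi^{(j)}(u_i)\big)=(P\circ\varphi)^{(j)}(u_i)\qquad(j\geq0,\ 2\leq i\leq d).
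\]
Let it act coefficientwise on $\Lambda$ and on forms over $\Lambda[[Z]]$. It kills $\CC(t,u_2,\dots,u_d)$, hence $\Lambda_0$, and it commutes with exterior differentiation in $Z$. By construction $\partial\,\Tay(\varphi(u_i))=\Tay(P(\varphi(u_i)))$ for $2\leq i\leq n$. The Leibniz rule now gives
\begin{equation}\label{eq:lie}
\partial\,\Tay(h^*\eta)=\Tay(h^*L_\xi\eta),
\end{equation}
first for polynomial forms and then, term by term in $t$, for our form $\eta$.

An algebraic subspace is stable under $\partial$. By \eqref{eq:lie}, $\Tay(h^*L_\xi\eta)$ is therefore a multiple of $\Tay(h^*\eta)$ modulo every power of $(Z)$, and the minors of these two forms vanish. Since $\Tay$ and $h^*$ are injective, $L_\xi\eta$ is proportional to $\eta$. Explicitly,
\[
a_I\,\xi(a_J)-a_J\,\xi(a_I)+(w_J-w_I)\,a_Ia_J=0,\qquad w_I=\sum_{i\in I\setminus\{1\}}P'(u_i).
\]
Take $u^0\in\CC^{n-1}$ with pairwise distinct coordinates, and choose $P$ with $P(u_i^0)=0$ and $P'(u_i^0)=2^i$. We may evaluate the identity at $u=u^0$, since the coefficient of each power of $t$ is a polynomial. For $I\neq J$ we have $w_I(u^0)\neq w_J(u^0)$, so $(a_Ia_J)(t,u^0)=0$. Thus $a_Ia_J=0$, and only one coefficient of $\eta$ is non-zero. As $f_1\circ\beta=t^r$ and $f_i\circ\beta=u_i^r$, the proposition follows.
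\end{proof}

We shall use $\Theta$ at two points of the curve, in two coordinate systems which share exactly $\ell$ of the foliations. The next lemma provides the second system.

\begin{lemma}\label{lem:psi}
For $0\leq\ell\leq n$ there is a polynomial map $\Psi:\CC^n\to\CC^n$, tangent to the identity at $0$ and preserving the germs of $A$ and $\Pi$, such that
\begin{enumerate}[(i)]
\item $f_i\circ\Psi=f_i$ for $i\leq\ell$;
\item $d(f_i\circ\Psi)\wedge df_I\not\equiv0$ for $i>\ell$ and every proper subset $I$ of $\{1,\dots,n\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\psi=z_n-z_d$ if $d<n$ and $\psi=z_n$ if $d=n$. Choose $\zeta\in(\CC^*)^n$ with $\psi(\zeta)\neq0$. The covectors $df_i(\zeta)$ form a basis. Let $L$ be the linear map whose transpose fixes $df_i(\zeta)$ for $i\leq\ell$ and sends it to $\sum_{j=1}^n df_j(\zeta)$ for $i>\ell$. Then $L$ leaves the first $\ell$ coordinates unchanged. Set
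\[
\Psi(z)=z+\frac{\psi(z)^2}{\psi(\zeta)^2}\,(L-\id)(z-\zeta).
\]
We have $\Psi(\zeta)=\zeta$ and $d\Psi_\zeta=L$, so the forms in (ii) do not vanish at $\zeta$. The other properties are clear from the formula.
\end{proof}

\section{Construction of germs formally of type $\ell$}\label{sec:gluing}

In this section $C\subset X$ is a compact connected curve, possibly singular.

\begin{definition}\label{def:adapted}
An \emph{adapted system} on $(X,C)$ consists of
\begin{enumerate}[(i)]
\item a germ $(Y,B)$ of dimension $d\geq2$ along a smooth compact connected curve with ample normal bundle, and a holomorphic map $\nu:Y\to X$ whose restriction to $B$ is the normalization of a component of $C$;
\item meromorphic functions $z=(z_1,\dots,z_n)$ on $(X,C)$.
\end{enumerate}
We require that, for all but finitely many $b\in B$, the map $z$ is a local biholomorphism at $\nu(b)$ carrying the germ of $C$ onto a germ of $A$, and $z\circ\nu$ maps $(Y,b)$ isomorphically onto a germ of $\Pi$. Such points $\nu(b)$ are called \emph{good}.
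\end{definition}

Fix an adapted system, an integer $\ell\in\{0,\dots,n\}$, and an integer $r$ with
\begin{equation}\label{eq:r}
\epsilon:=\mu^-(N_{B|Y})-2/r>0 .
\end{equation}
Choose good points $p,p'$ with $z_1(p)\neq z_1(p')$, and regard them also as points of $B$. After replacing $z_1$ by $(z_1-z_1(p))(z_1-z_1(p'))$, they are still good and $z(p)=z(p')=0$. Put $z'=\Psi(z)$.

We define $(S,C)$ by keeping the germ of $X$ along $C\setminus\{p,p'\}$ and attaching two copies of the germ of $\CC^n$ along a small disc of $A$. The coordinates of these copies are
\[
\tilde z=\Theta(z)\quad\text{near }p,\qquad\tilde z'=\Theta(z')\quad\text{near }p',
\]
the identifications being made along the punctured discs.

\begin{thm}\label{thm:glue}
The germ $(S,C)$ is $r$-close to $(X,C)$ and formally of type $\ell$. If $\nu$ is the inclusion of a submanifold, then $S$ is part of a triple $r$-close to $(X,Y,C)$.
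\end{thm}

The proof uses a sheaf of rings $\Aa$ on $B$ to which the formal functions of both $X$ and $S$ can be restricted. Outside $\{p,p'\}$ it is $\hO_Y$. On a small disc around $p$, its sections are the formal series
\[
\sum_{\alpha}a_\alpha(z_1)\,z_2^{\alpha_2}\cdots z_d^{\alpha_d}\qquad\text{with } z_1^{\lfloor|\alpha|/r\rfloor}a_\alpha \text{ holomorphic on the disc},
\]
and around $p'$ we use the same definition with $z'$. The components of $\Theta|_\Pi$ are such series. Hence there are ring homomorphisms $\nu^{-1}\hO_X\to\Aa$ and $\nu^{-1}\hO_S\to\Aa$, which agree outside $\{p,p'\}$. The order of vanishing along $B$ defines a separated filtration of $\Aa$, with graded pieces
\begin{equation}\label{eq:graded}
\Sym^jN_{B|Y}^*\otimes\OO_B\big(\lfloor j/r\rfloor(p+p')\big),\qquad j\geq0.
\end{equation}
The substitution $z_1=t^r$, $z_i=tu_i$ sends $z_1^az_2^{\alpha_2}\cdots z_d^{\alpha_d}$ to $t^{ra+|\alpha|}u^\alpha$. It embeds the stalk $\Aa_p$ in $\CC[[t,u_2,\dots,u_d]]\subset\Lambda$.

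Call $F\in\Lambda$ \emph{global} if there are a locally free $\Aa$-module of finite rank and two sections $\sigma,\sigma'$ of it over $B$ whose germs at $p$ satisfy $\sigma\neq0$ and $\sigma'=F\sigma$.

\begin{lemma}\label{lem:algebraic}
Every global element belongs to $\Lambda_0$.
\end{lemma}

\begin{proof}
The elements $z_1,\dots,z_d$ are global: each $z_i$ is a quotient of two sections of the line bundle of its polar divisor in $X$, and this divisor avoids $p$. They are algebraically independent and lie in $\Lambda_0$. So it suffices to prove that any $d+1$ global elements $F_0,\dots,F_d$ are algebraically dependent. Taking tensor products, we find one locally free module $\VV$ and one section $\sigma$, non-zero at $p$, such that all the $F_i\sigma$ are germs of sections over $B$. Let $V$ be the vector bundle induced by $\VV$ on $B$.

Let $s$ be a non-zero section of $\VV^{\otimes e}$ over $B$. Its leading term is a non-zero section of the tensor product of $V^{\otimes e}$ with one of the bundles \eqref{eq:graded}. If this term vanishes to order $a$ at $p$, it spans a line subbundle of degree at least $a$. Therefore
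\[
a+j\epsilon\leq e\,\mu^+(V).
\]
The expansion of $s$ in $(t,u)$ at $p$ contains a monomial of degree at most $ra+2j$. Thus its order is at most $ce$, for a constant $c$ independent of $s$ and $e$.

Trivialize $\VV$ at $p$, and let $b\in\CC[[t,u_2,\dots,u_d]]$ be a component of $\sigma$ of least order. If $P$ is a polynomial of degree at most $e$, then $P(F)\sigma^{\otimes e}$ is the germ of a section of $\VV^{\otimes e}$ over $B$, and its order is that of the power series $P(F)b^e$. If the $F_i$ were independent, the linear map sending $P$ to the terms of degree at most $ce$ of $P(F)b^e$ would be injective. But its source has dimension $\binom{e+d+1}{d+1}$ and its target has dimension $O(e^d)$.
\end{proof}

We shall need to speak of the jets of a distribution without using coordinates. If $\omega$ is a $q$-form with values in $L$, multiplication by $\omega$ induces a morphism of jet bundles
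\begin{equation}\label{eq:jets}
j^m\omega:J^m(L^{-1})\longrightarrow J^m\Omega^q,
\end{equation}
whose image at a point consists of the $m$-jets of the multiples of $\omega$. This makes sense for formal $L$ and $\omega$ too, the transition matrices of $J^m(L^{-1})$ being built from derivatives of those of $L^{-1}$.

\begin{proof}[Proof of Theorem \ref{thm:glue}]
The statements on closeness hold because $\Theta$ is the identity to order $r$ along $A\setminus\{0\}$ and preserves $\Pi$. For $i\leq\ell$ we have $f_i(z)=f_i(z')$, and $\Theta$ preserves $\{df_i=0\}$. So the foliations given by $df_i(z)$, $df_i(\tilde z)$ and $df_i(\tilde z')$ on the three pieces glue to a foliation $\FF_i$ on $S$. The conormal directions of $\FF_1,\dots,\FF_\ell$ are generically independent. Let now $\omega$ be a formal distribution of codimension $q$ on $S$, with values in $L$.

\medskip\noindent
{\it Step 1: the jets of $\omega$ along $Y$ are algebraic.}
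Fix $m$ and extend scalars in \eqref{eq:jets} to $\Aa$. Let $\mathcal J$ be the resulting source module. Outside $\{p,p'\}$, we can express an $m$-jet of a $q$-form by the list of its Taylor coefficients in the coordinates $z$; let $R$ be the length of this list. These coefficients are linear forms on $J^m\Omega_X^q$, meromorphic on $X$ and holomorphic at $p$ and $p'$. Near these two points, the passage from jets in the charts of $S$ to jets in the charts of $X$ is given by polynomials in the derivatives of $\Theta$. On $Y$ these polynomials belong to $\Aa[1/z_1]$ and $\Aa[1/z_1']$, respectively. Clearing all denominators, we obtain an invertible $\Aa$-module $\mathcal L$ and a morphism
\[
\mathcal J\longrightarrow\mathcal L^{\oplus R}
\]
defined on the whole of $B$. Its image at $p$ spans a subspace $M\subset\Lambda^R$, the space of $m$-jets of multiples of $\omega$ at the generic point of $\Pi$, written in the coordinates $z$.

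Let $\rho=\dim M$. The components of the $\rho$-th exterior power of the morphism are sections of $\bigwedge^\rho\mathcal J^*\otimes\mathcal L^{\otimes\rho}$. At $p$ they are proportional over $\Lambda$, and their ratios are those of the Pl\"ucker coordinates of $M$. By Lemma \ref{lem:algebraic}, $M$ is defined over $\Lambda_0$.

\medskip\noindent
{\it Step 2: the form of $\omega$ at $p$ and $p'$.}
Let $\omega_p$ be the Taylor series of $\omega$ in the chart $\tilde z$. The change of variables $z=\beta(t,u)$ acts on $m$-jets at the generic point by an invertible matrix with entries in $\CC(t,u_2,\dots,u_d)$. By \eqref{eq:conj} and the chain rule, it takes $M$ to $M_m(h^*\beta^*\omega_p)$. This space is thus algebraic for every $m$. By Proposition \ref{prop:local}, $\omega$ is proportional to some $df_I(\tilde z)$ at $p$. By $(\star)$, it is proportional to $df_I(z)$ along the connected set $C\setminus\{p,p'\}$.

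The pairs $(p,z)$ and $(p',z')$ play symmetric roles in the definitions of $S$ and $\Aa$. Hence $\omega$ is also proportional to some $df_J(z')$.

\medskip\noindent
{\it Step 3: conclusion.}
For $j\in J$ we get $df_j(z')\wedge df_I(z)=0$. Since $q<n$, Lemma \ref{lem:psi}(ii) forces $J\subset\{1,\dots,\ell\}$. So $\omega$ defines $\bigcap_{j\in J}\FF_j$.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

It remains to produce adapted systems. In case (b) the given germ may have no non-constant meromorphic function, so we first modify it.

\begin{lemma}\label{lem:functions}
Under hypothesis (b) of Theorem \ref{thm:B}, there is a triple $(X',Y',C)$, $k$-close to $(X,Y,C)$, with an adapted system in which $\nu$ is the inclusion $Y'\subset X'$.
\end{lemma}

\begin{proof}
Let $d=\dim Y$, let $\II_Y$ be the ideal of $Y$, and let $H$ be a germ of hypersurface transverse to $C$ at one point. The sheaves
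\[
\OO_X/\II^{k+1},\qquad\II/\II^{k+1},\qquad(\II_Y+\II^{k+1})/\II^{k+1}
\]
map onto $\OO_C$, $N_{C|X}^*$ and $N_{Y|X}^*|_C$. The kernels are successive extensions of coherent sheaves on $C$. After twisting by a large multiple of $H$, the kernels have no $H^1$ and the three bundles are generated by sections. We can therefore choose sections, with poles on $H$,
\[
\zeta_1\ \text{ of the first sheaf},\qquad\zeta_2,\dots,\zeta_d\ \text{ of the second},\qquad\zeta_{d+1},\dots,\zeta_n\ \text{ of the third},
\]
which are holomorphic with independent differentials outside a finite subset of $C$.

Cover $C$ by finitely many small discs $C_a$, each point of this finite set lying in only one of them. Along $C_a$, lift $\zeta$ to an $n$-tuple $\zeta^a$ of sections of $\OO_X$, $\II$ and $\II_Y$ respectively, with poles on $H$. Along $C_a\cap C_b$ there is a unique germ of biholomorphism $\phi_{ab}$ which fixes the curve pointwise and satisfies $\zeta^a\circ\phi_{ab}=\zeta^b$. These germs form a cocycle, are the identity modulo $\II^{k+1}$, and preserve $Y$. Gluing by them gives a $k$-close triple, on which the $\zeta^a$ define global meromorphic functions $\zeta$. Take $z_i=\zeta_i$ for $i\leq d$ and $z_i=\zeta_d+\zeta_i$ for $i>d$.
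\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
In case (b), apply Lemma \ref{lem:functions}, and then Theorem \ref{thm:glue} with $r\geq k$ satisfying \eqref{eq:r}.

In case (a), let $B$ be the normalization of a component $C_1$ of $C$, and let $Y$ be the germ of the total space of $\OO_B(1)$ along its zero section. A point of $Y$ over $b$ is a linear form $\lambda$ on the line $\CC e\subset\CC^{n+1}$ determined by $b$. For a general $v\in\CC^{n+1}$ put $\nu(b,\lambda)=[e+\lambda(e)v]$. This map takes values in the cone over $C_1$ with vertex $[v]$, which is $\Pp^2$ itself if $n=2$. At a general point of $C_1$ the cone is a smooth surface and $\nu$ is a local isomorphism onto it. Choose rational functions which are local coordinates at such a point, and in which $C$ and the cone become $A$ and $\Pi$, with $d=2$. They keep this property on a Zariski open subset of $C_1$, so we have an adapted system. Theorem \ref{thm:glue} applies again.
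\end{proof}

\section{Concave germs and generic folds}\label{sec:folds}

From now on $C$ is smooth. We use the following version of Andreotti's pseudoconcavity \cite{And}.

\begin{definition}\label{def:concave}
A germ $(Y,C)$ is \emph{concave} if, whenever finitely many open sets $O_i\subset Y$ cover $C$, there are compact sets $Q_i\subset O_i$ and open sets $U_i\subset O_i$ such that $U=\bigcup U_i$ is connected, contains $C$ and all the $Q_i$, and
\[
\sup_{U_i}|F|\leq\sup_{Q_i}|F|\qquad\text{for all }F\in\OO(O_i).
\]
\end{definition}

On a concave germ, \emph{the sections of a vector bundle over a connected neighborhood of $C$ form a finite dimensional space}. Indeed, take trivializing sets $O_i$ and use the norm $\max_i\sup_{Q_i}|\cdot|$. The unit ball is locally bounded on $U$, so it is precompact by Montel's theorem.

\subsection*{Concave germs of degree zero}
The models below are the projective bundles of non-split extensions. For line bundles they go back to Serre, Ueda and Neeman \cite{Ued,Nee}, and their pseudoconcavity is due to Ueda; for higher rank compare \cite{Koi}. We give a direct argument, which also applies to nearby germs.

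\begin{lemma}\label{lem:model}
Let $V$ be a stable bundle of degree zero on $C$. Assume that $g\geq2$, or that $g=1$ and $V$ is a torsion line bundle. Then there are a germ $(Y,C)$ with normal bundle $V$ and an integer $k\geq1$ such that every germ $k$-close to $(Y,C)$ is concave.
\end{lemma}

\begin{proof}
Suppose first that $H^1(C,V^*)\neq0$. This holds if $g\geq2$, by Riemann--Roch, and if $g=1$ and $V$ is trivial. By \cite{NS}, $V$ is an irreducible unitary flat bundle. Let $\alpha\neq0$ be a harmonic $(0,1)$-form with values in $V^*$. For each local flat section $e$ of $V$, the form $\alpha(e)$ is antiholomorphic. The flat sections with $\alpha(e)\equiv0$ form a proper local subsystem, so $\alpha(e)\not\equiv0$ whenever $e\neq0$.

Give $E=\OO_C\oplus V$ the holomorphic structure whose sections $(\lambda,e)$ satisfy $\bar\partial e=0$ and $\bar\partial\lambda=\alpha(e)$. Let $Y$ be the bundle of lines in $E$, with projection $\varpi:Y\to C$, and identify $C$ with the section $\{e=0\}$. Its normal bundle is $V$. Put $\Phi=|\lambda|^2/|e|^2$, with $\Phi=+\infty$ on $C$.

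\smallskip\noindent
{\bf Claim.} \emph{Let $D'\Subset D$ be discs, relatively compact in a chart of $C$. There is $\kappa>0$ such that, for all large $\rho$, every point over $D'$ with $\Phi=\rho^2$ lies on a holomorphic section of $\varpi$ over $\overline D$ which avoids $C$, and on which $\Phi\geq\rho^2/2$ everywhere and $\Phi\geq\rho^2+\kappa$ over $\partial D$.}

\smallskip
Write the point as $[\rho:e(x_0)]$, with $x_0\in D'$ and $e$ flat of norm one. Let $a$ be the holomorphic function with $d\bar a=\alpha(e)$ and $a(x_0)=0$. It is not constant, so $\operatorname{Im}a\not\equiv0$ on $\partial D$. Solving a Dirichlet problem, we find $b$ holomorphic near $\overline D$ with
\[
b(x_0)=0,\qquad 2\operatorname{Re}b+4(\operatorname{Im}a)^2=\kappa_0\quad\text{on }\partial D,
\]
where $\kappa_0>0$ is the mean of $4(\operatorname{Im}a)^2$ for the harmonic measure at $x_0$. As $x_0$ ranges over $\overline{D'}$ and $e$ over the unit sphere, $a$ and $b$ stay bounded and $\kappa_0\geq2\kappa$ for some $\kappa>0$. The section $[\rho+\bar a-a+b/\rho:e]$ is holomorphic, passes through the given point, and on it
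\[
\Phi=\rho^2+4(\operatorname{Im}a)^2+2\operatorname{Re}b+O(1/\rho).
\]
This proves the claim. In this first case we set $m=1$.

If $g=1$ and $V$ has order $m>1$, start from the surface just built for the trivial bundle. On a tubular neighborhood of $C$, the bundle $\OO(C)$ has zero Chern class and hence an $m$-th root. Twisting by a flat bundle of order dividing $m$, we may assume that the root restricts to $V$ on $C$. Let $Y$ be the associated cyclic cover branched along $C$; its normal bundle is $V$. Pull back $\varpi$ and $\Phi$ to $Y$. The discs of the claim avoid the branch curve, so they lift and the claim remains true.

In both cases $|d\Phi|=O(\delta^{-2m-1})$, where $\delta$ is the distance to $C$. Take $k=2m+1$. Let $Y'$ be $k$-close to $Y$, and let open sets $O_i\subset Y'$ cover $C$. Choose finitely many small discs $D_a'\Subset D_a$, with the $D_a'$ covering $C$, such that one of the local isomorphisms $\theta_a$ from $Y$ to $Y'$ is defined near $\overline{D_a}$ and has its image in some $O_i$. The transition maps move points by $O(\delta^{2m+2})$. Hence the functions $\Phi\circ\theta_a^{-1}$ differ from each other by $O(\delta)$ on the overlaps. For large $R$ put
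\[
U_a=\theta_a\big(\varpi^{-1}(D_a')\cap\{\Phi>R\}\big),\qquad Q_a=\theta_a\big(\varpi^{-1}(\overline{D_a})\cap\{\Phi\geq R+\kappa\}\big),
\]
with $\kappa$ valid for all the discs. The union of the $U_a$ is a connected neighborhood of $C$, and by the last estimate it contains every $Q_a$. The claim and the maximum principle give $\sup_{U_a}|F|\leq\sup_{Q_a}|F|$ for $F\in\OO(O_i)$. It only remains to group the indices $a$ according to $i$.
\end{proof}

\subsection*{Folds}
Let $(Y^\flat,C)$ be a germ of dimension $d\geq2$, with coordinates $(x,y_2,\dots,y_d)$ centered at a point $o\in C$ in which $C=\{y=0\}$. Fix $k\geq1$. On another copy of $\CC^d$ put
\[
s=x-y_2,\qquad w=x^2-s^2=y_2(2x-y_2),
\]
and let $\iota$ be the involution which changes the sign of $s$ and fixes $x,y_3,\dots,y_d$. Let $\BB$ be the separable Banach space of functions continuous on the closed unit disc and holomorphic inside. For $\gamma\in\BB$ define
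\begin{equation}\label{eq:fold}
\chi_\gamma(x,y)=\big(x,\ w+w^{k+1}\gamma(w),\ y_3,\dots,y_d\big).
\end{equation}
This map fixes the $x$-axis pointwise and is invertible along it except at the origin, where it is a quotient map for $\iota$. Attach the germ of $\CC^d$ along a small disc of the axis to the germ of $Y^\flat$ along $C\setminus\{o\}$ by means of $\chi_\gamma$. We get a germ $(Y_\gamma,C)$ and a map $\pi_\gamma:Y_\gamma\to Y^\flat$, equal to $\chi_\gamma$ near $o$ and to the identity along $C\setminus\{o\}$.

\begin{prop}\label{prop:fold}
Assume that all the germs $Y_\gamma$ are concave, and let $\EE$ be a vector bundle on $Y^\flat$. For $\gamma$ outside a meagre subset of $\BB$, every meromorphic section of $\Pp(\pi_\gamma^*\EE)$ over $(Y_\gamma,C)$ is invariant under $\iota$ near $o$.
\end{prop}

The idea is to differentiate a non-invariant section with respect to $\gamma$. By concavity, there is a direction in which the section does not move away from $o$, although its branch locus does. Since the sections need not depend regularly on $\gamma$, we work with difference quotients.

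\begin{proof}
{\it Step 1: reduction to fixed domains.}
Fix a small $\varepsilon>0$ and put $K_0=C\setminus\{|x|<\varepsilon\}$ and $K_1=\{|x|\leq2\varepsilon\}\subset C$. Vector bundles on any germ along $C$ are trivial near $K_0$ and near $K_1$, because they are trivial on open Riemann surfaces and these have Stein neighborhoods \cite{Siu}. Fix such trivializations of $\EE$, with transition matrix $G$ on a fixed neighborhood $W'$ of the annulus $K_0\cap K_1$ in the chart of $Y^\flat$.

A meromorphic section of $\Pp(\pi_\gamma^*\EE)$ is a saturated invertible subsheaf of $\pi_\gamma^*\EE$. It is thus given by holomorphic vector valued functions $\sigma_0$, on a neighborhood $W_0$ of $K_0$ in $Y^\flat$, and $\sigma_1$, on a polydisc $W_1\supset K_1$ on which $|w|<1$. The function $\sigma_1$ is not divisible by $s$, and
\begin{equation}\label{eq:match}
c\,\sigma_1=(G\sigma_0)\circ\chi_\gamma\quad\text{on }W.
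\end{equation}
Here $W\subset W_1$ is a neighborhood of the annulus with $\chi_\gamma(W)\subset W_0\cap W'$, and $c\in\OO^*(W)$. If the section is not invariant, then $\sigma_1\wedge(\sigma_1\circ\iota)$ has a finite order $e$ along $\{s=0\}$.

The data $(W_0,W_1,W,e)$ can be taken from a countable list. Fix them, and let $\Sigma$ be the set of all quadruples $(\gamma,\sigma_0,\sigma_1,c)$ with the above properties. With the norm topology for $\gamma$ and locally uniform convergence for the rest, $\Sigma$ is metrizable and second countable. Suppose that the image of the projection $\pr:\Sigma\to\BB$ is not meagre. As $\UU$ runs through a countable basis of $\Sigma$, the boundaries of the closed sets $\overline{\pr(\UU)}$ have a meagre union. Choose $P=(\gamma,\sigma_0,\sigma_1,c)\in\Sigma$ with $\gamma$ outside this union. Then
\begin{equation}\label{eq:dense}
\overline{\pr(\UU)}\ \text{ is a neighborhood of $\gamma$ for every neighborhood $\UU$ of $P$.}
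\end{equation}
We shall reach a contradiction.

\medskip\noindent
{\it Step 2: choice of pairs of sections.}
Represent $Y_\gamma$ as a union $O_0\cup O_1$, with $K_i\subset O_i\subset W_i$, glued by $\chi_\gamma$ along an open subset of $W\setminus\{s=0\}$. We may assume that the derivative $\lambda(w)$ of $w+w^{k+1}\gamma(w)$ has no zero on $O_1$. Let $Q_i,U_i,U$ be given by concavity. Let $\HH$ be the space of pairs $(\eta_0,\eta_1)$ of bivector valued functions on $U\cap O_0$ and $U\cap O_1$ such that $\eta_0$ and $s\eta_1$ are holomorphic and
\[
c^2\eta_1=\big((\wedge^2G)\,\eta_0\big)\circ\chi_\gamma
\]
on the overlap. These pairs are the sections of a vector bundle on $U$, so $\dim\HH<\infty$. As $U$ is connected, there is a non-empty finite set $T\subset U\cap O_0$ such that $\eta_0|_T=0$ implies $(\eta_0,\eta_1)=0$. Let $\ev:\Sigma\to\CC^b$ be the continuous map which records the values on $T$ of the second entry of a quadruple.

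We claim that there are sequences $P_j',P_j''\to P$ in $\Sigma$, with parameters $\gamma_j'\neq\gamma_j''$, such that
\begin{equation}\label{eq:pairs}
\frac{\gamma_j''-\gamma_j'}{\|\gamma_j''-\gamma_j'\|}\ \text{ converges in }\BB,\qquad|\ev(P_j'')-\ev(P_j')|=o\big(\|\gamma_j''-\gamma_j'\|\big).
\end{equation}
Fix a subspace $\BB_0\subset\BB$ of complex dimension $2b$, and let $\UU$ be a neighborhood of $P$ on which $\ev$ is bounded. By \eqref{eq:dense}, there is $c_0>0$ such that, for all large $J$, the set $\overline{\pr(\UU)}\cap(\gamma+\BB_0)$ contains at least $c_0J^{4b}$ points at mutual distances at least $1/J$. Move each of them by less than $J^{-2}$ into $\pr(\UU)$, and lift it to $\UU$. The images under $\ev$ lie in a bounded subset of $\mathbb R^{2b}$, so two of them are at distance $O(J^{-2})$. The difference of the two parameters has norm at least $1/(2J)$ and lies within $2J^{-2}$ of $\BB_0$. Now let $\UU$ shrink to $P$, taking $J$ large enough each time. Since the unit sphere of $\BB_0$ is compact, a subsequence satisfies \eqref{eq:pairs}.

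\medskip\noindent
{\it Step 3: passage to the limit.}
We mark the entries of $P_j'$ and $P_j''$ with primes and omit $j$ from them. Using the maximum norm on components, set
\[
n_j=\|\gamma''-\gamma'\|+\max_{i=0,1}\sup_{Q_i}|\sigma_i'\wedge\sigma_i''|,\qquad\delta_{i,j}=\frac{\sigma_i'\wedge\sigma_i''}{n_j}.
\]
After extraction, $(\gamma''-\gamma')/n_j$ tends to some $v\in\BB$. With $\tau'=G\sigma_0'$ and $\tau''=G\sigma_0''$, equation \eqref{eq:match} gives
\begin{equation}\label{eq:diff}
c'c''\,\delta_{1,j}=\big((\wedge^2G)\,\delta_{0,j}\big)\circ\chi_{\gamma'}+(\tau'\circ\chi_{\gamma'})\wedge\frac{\tau''\circ\chi_{\gamma''}-\tau''\circ\chi_{\gamma'}}{n_j}.
\end{equation}
The quotient $(\chi_{\gamma''}-\chi_{\gamma'})/n_j$ tends to $d\chi_\gamma(\xi)$, where, in the coordinates $(x,s,y_3,\dots,y_d)$,
\[
\xi=-\frac{w^{k+1}v(w)}{2\lambda(w)}\cdot\frac1s\,\frac{\partial}{\partial s}.
\]
So the last term of \eqref{eq:diff} tends to $c\sigma_1\wedge\xi(c\sigma_1)=c^2\sigma_1\wedge\xi\sigma_1$, locally uniformly on the overlap.

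By concavity, $|\delta_{i,j}|\leq1$ on $U_i$. A point of $U\cap O_i$ outside $U_i$ lies in $U_{1-i}$, hence in the overlap. There the maps $\chi_{\gamma'}$ converge to the local biholomorphism $\chi_\gamma$, so \eqref{eq:diff} bounds $\delta_{i,j}$ on a fixed neighborhood of that point. Thus $(\delta_{i,j})_j$ is locally bounded on $U\cap O_i$, and a subsequence converges there to a holomorphic $\delta_i$. Since $Q_i$ is compact in $U\cap O_i$,
\begin{equation}\label{eq:norm}
\|v\|+\max_i\sup_{Q_i}|\delta_i|=1.
\end{equation}
By \eqref{eq:diff}, the pair $(\delta_0,\ \delta_1-\sigma_1\wedge\xi\sigma_1)$ belongs to $\HH$. By \eqref{eq:pairs} and the identity $\sigma_0'\wedge\sigma_0''=\sigma_0'\wedge(\sigma_0''-\sigma_0')$, we have $\delta_0|_T=0$. Therefore
\begin{equation}\label{eq:limit}
\delta_0=0,\qquad\delta_1=\sigma_1\wedge\xi\sigma_1,
\end{equation}
and \eqref{eq:norm} shows that $v\neq0$.

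\medskip\noindent
{\it Step 4: the odd parts.}
We work near a general point of $\{s=0\}$ close to $o$, where some component of $\sigma_1$ is a unit. Divide the other components by it. The odd parts of these ratios with respect to $\iota$ are divisible by $s^e$, and for one ratio $F$ the odd part has order exactly $e$. The corresponding ratios $F_j',F_j''$ of $\sigma_1',\sigma_1''$ also have odd parts divisible by $s^e$, by the definition of $\Sigma$. By \eqref{eq:limit}, $(F_j''-F_j')/n_j$ converges uniformly near our point to $\xi F$. Hence $\xi F$ is holomorphic and its odd part is divisible by $s^e$.

On the other hand $\xi$ is invariant under $\iota$, so the odd part of $\xi F$ is obtained by applying $\xi$ to the odd part of $F$. On $\{s=0\}$ we have $w^{k+1}v(w)=x^{2k+2}v(x^2)\not\equiv0$. Since $e\geq 1$, the odd part of $\xi F$ has order exactly $e-2$. This is a contradiction.
\end{proof}

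\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

One more elementary construction is used in both directions of the proof.

\begin{lemma}\label{lem:thick}
Let $(Y,C)$ be a germ whose normal bundle $V$ is embedded as a subbundle in a vector bundle $N$. Then $Y$ is a submanifold of a germ $(X,C)$ with normal bundle $N$.
\end{lemma}

\begin{proof}
Take coordinates $(x,y)$ on $Y$ at a point $o\in C$, with $C=\{y=0\}$. Over $C\setminus\{o\}$, and over a disc around $o$, the bundle $N$ is the sum of $V$ and a trivial bundle $\OO^m$. In the frame of $V$ given by $y$, the transition has the form $(y,e)\mapsto(y+a(x)e,\,b(x)e)$. Glue the two corresponding pieces of $Y\times(\CC^m,0)$ by $(x,y,e)\mapsto(x,\,y+a(x)e,\,b(x)e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
{\it Step 1: existence when $\mu^+(N)>0$.}
A subbundle $V\subset N$ of maximal slope is semistable of positive degree, hence ample. Apply Theorem \ref{thm:B}(b) to the total spaces of $V$ and $N$. We obtain a germ formally of type $\ell$ with normal bundle $N$.

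\medskip\noindent
{\it Step 2: the construction when $\mu^+(N)=0$.}
If $g\geq2$, let $V\subset N$ be a subbundle of degree zero and least positive rank; it is stable. If $g=1$, let $V$ be the given torsion line subbundle. Take $Y$ and $k$ from Lemma \ref{lem:model}, and then $X\supset Y$ with normal bundle $N$ from Lemma \ref{lem:thick}. Choose coordinates $(x,y_2,\dots,y_n)$ on $X$ at a point $o\in C$, with $C=\{y=0\}$ and $Y=\{y_{d+1}=\dots=y_n=0\}$. We use the maps \eqref{eq:fold} in $n$ variables; they preserve this subspace.

Replace the chart of $X$ at $o$ by the target of $\chi_0$, attached along the punctured disc by $\chi_0$. This gives a triple $(X^\flat,Y^\flat,C)$. The differential of $\chi_0$ embeds $V$ in $V^\flat=N_{C|Y^\flat}$ as a subsheaf of colength one, so $\deg V^\flat=1$. A non-zero quotient bundle of $V^\flat$ of smaller rank contains, with full rank, a proper quotient of the stable bundle $V$, and so has positive degree too. Hence $V^\flat$ is ample.

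By Theorem \ref{thm:B}(b), there is a triple $(S^\flat,Z^\flat,C)$, $k$-close to $(X^\flat,Y^\flat,C)$, with $S^\flat$ of type $\ell$. Carry the chart at $o$ to $S^\flat$ by one of the local isomorphisms. The fold construction of Section \ref{sec:folds} now gives, for each $\gamma\in\BB$, a map
\[
\pi_\gamma:(S_\gamma,Z_\gamma,C)\longrightarrow(S^\flat,Z^\flat,C).
\]
The triple $(S_\gamma,Z_\gamma,C)$ is $k$-close to $(X,Y,C)$. To see this, use the identity of the source chart near $o$, and the local isomorphisms from $X^\flat$ to $S^\flat$ elsewhere; they agree to order $k$ because $\chi_\gamma\equiv\chi_0$ modulo $\II^{k+1}$. In particular $N_{C|S_\gamma}\simeq N$, and every $Z_\gamma$ is concave.

By Baire's theorem we can fix $\gamma$ such that the conclusion of Proposition \ref{prop:fold} holds on $Z_\gamma$ for all of the countably many bundles $\EE=\bigwedge^\rho J^m\Omega^q_{S^\flat}|_{Z^\flat}$.

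\medskip\noindent
{\it Step 3: the germ $S_\gamma$ is of type $\ell$.}
The $\ell$ foliations of $S^\flat$ pull back to generically independent foliations. It is enough to show that every distribution $\omega$ on $S_\gamma$ is a pull-back from $S^\flat$. Let $q$ be its codimension.

The natural map $\pi_\gamma^*J^m\Omega^q_{S^\flat}\to J^m\Omega^q_{S_\gamma}$ is invertible outside $\{s=0\}$. So the image of $j^m\omega|_{Z_\gamma}$, of generic rank $\rho$ say, defines a meromorphic section of $\Pp(\pi_\gamma^*\EE)$ for one of the bundles above. This section is invariant under $\iota$. In other words, at a general point of $Z_\gamma$ near $o$, the multiples of $\omega$ and of $\iota^*\omega$ have the same $m$-jets. The minors of these two forms then have zero $m$-jet at such points, and by continuity at $o$. As $m$ is arbitrary, $\omega$ and $\iota^*\omega$ are proportional near $o$.

Write $\omega$, with meromorphic coefficients, in terms of the pull-backs of the coordinate $q$-forms of $S^\flat$. The ratios of the coefficients are invariant under $\iota$, so they descend to meromorphic germs on $(S^\flat,o)$. Thus the distribution descends near $o$. Along $C\setminus\{o\}$ the map $\pi_\gamma$ is an isomorphism of germs, so the distribution descends to $(S^\flat,C)$. All the existence statements are now proved.

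\medskip\noindent
{\it Step 4: non-existence.}
Let $(S,C)$ be any germ with normal bundle $N$. As in \cite[Proposition 4.1]{FR}, two meromorphic functions with $dF_1\wedge dF_2\not\equiv0$ give pairwise distinct foliations $\{dF_1+c\,dF_2=0\}$, $c\in\CC$. The same is true of quotients of formal sections of a line bundle. We produce such a pair in each case.

Suppose $\mu^+(N)\leq0$. Let $L=\OO_S((2g+1)H)$, with $H$ a germ of hypersurface transverse to $C$ at one point. The bundles $L|_C\otimes\Sym^jN^*$ have $\mu^-\geq2g+1$, so they are generated by sections and have no $H^1$. Hence every section of $L$ on an infinitesimal neighborhood of $C$ extends to a formal section. Take formal sections $s_0,s_1$ which are linearly independent on $C$, and $s_2$ which vanishes to order exactly one along $C$. The quotients $s_1/s_0$ and $s_2/s_0$ give infinitely many formal foliations.

Suppose $\mu^+(N)<0$. Then $N^*$ is ample, and by Grauert's criterion \cite{Gra} the curve can be contracted to a point of an $n$-dimensional analytic space. Holomorphic functions on this space provide the pair.

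Finally, suppose $g=0$ and $\mu^+(N)\leq0$. Then $N^*$ is generated by sections, so $N$ is a subbundle of some $\OO_C^m$. By Lemma \ref{lem:thick}, $S$ is a submanifold of a germ along $\Pp^1$ with trivial normal bundle. By Kodaira's theorem \cite{Kod}, that germ is fibered by the deformations of the curve, and by \cite{FG} it is $\Pp^1\times(\CC^m,0)$. The coordinate of $\Pp^1$ and a suitable coordinate of $\CC^m$ restrict to the required pair.
\end{proof}

\begin{remark}\label{rem:elliptic}
On an elliptic curve, no criterion in terms of slopes can decide the convergent problem. For $n=2$, every $\ell\in\{0,1,2\}$ occurs when $N$ is torsion, by Theorem \ref{thm:A}(4). For almost every $N$ of degree zero, however, Arnold \cite{Arn} proved that every germ with normal bundle $N$ is isomorphic to the germ of the total space of $N$. It is then algebraic and has infinitely many foliations. We have not determined the exact arithmetic condition on $N$.
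\end{remark}

\begin{thebibliography}{99}

\bibitem{And} A. Andreotti, \emph{Th\'eor\`emes de d\'ependance alg\'ebrique sur les espaces complexes pseudo-concaves}, Bull. Soc. Math. France 91 (1963), 1--38.

\bibitem{Arn} V. I. Arnold, \emph{Bifurcations of invariant manifolds of differential equations and normal forms of neighborhoods of elliptic curves}, Funct. Anal. Appl. 10 (1976), 249--259.

\bibitem{FL} M. Falla Luza, F. Loray, \emph{Neighborhoods of rational curves without functions}, Math. Ann. 382 (2022), 1047--1058.

\bibitem{FLP} M. Falla Luza, F. Loray, J. V. Pereira, \emph{Submanifolds with ample normal bundle}, arXiv:2303.12553.

\bibitem{FLS} M. Falla Luza, F. Loray, P. Sad, \emph{Non-algebraizable neighborhoods of curves}, arXiv:2407.20206.

\bibitem{FR} M. Falla Luza, R. Rosas, \emph{Neighborhoods of curves with a prescribed number of foliations}, arXiv:2608.02174.

\bibitem{FG} W. Fischer, H. Grauert, \emph{Lokal-triviale Familien kompakter komplexer Mannigfaltigkeiten}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1965), 89--94.

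\bibitem{Gra} H. Grauert, \emph{\"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. 146 (1962), 331--368.

\bibitem{Har1} R. Hartshorne, \emph{Cohomological dimension of algebraic varieties}, Ann. of Math. 88 (1968), 403--450.

\bibitem{Har2} R. Hartshorne, \emph{Ample vector bundles on curves}, Nagoya Math. J. 43 (1971), 73--89.

\bibitem{Hol} O. H\"older, \emph{Ueber die Eigenschaft der Gammafunction keiner algebraischen Differentialgleichung zu gen\"ugen}, Math. Ann. 28 (1887), 1--13.

\bibitem{Kod} K. Kodaira, \emph{A theorem of completeness of characteristic systems for analytic families of compact submanifolds of complex manifolds}, Ann. of Math. 75 (1962), 146--162.

\bibitem{Koi} T. Koike, \emph{Higher codimensional Ueda theory for a compact submanifold with unitary flat normal bundle}, arXiv:1606.01837.

\bibitem{LTT} F. Loray, O. Thom, F. Touzet, \emph{Two-dimensional neighborhoods of elliptic curves: formal classification and foliations}, Mosc. Math. J. 19 (2019), 357--392.

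\bibitem{LTV} F. Loray, F. Touzet, S. M. Voronin, \emph{Two dimensional neighborhoods of elliptic curves: analytic classification in the torsion case}, Publ. Math. IH\'ES 136 (2022); arXiv:2001.03033.

\bibitem{Mis} M. B. Mishustin, \emph{On foliations in neighborhoods of elliptic curves}, Arnold Math. J. 2 (2016).

\bibitem{NS} M. S. Narasimhan, C. S. Seshadri, \emph{Stable and unitary vector bundles on a compact Riemann surface}, Ann. of Math. 82 (1965), 540--567.

\bibitem{Nee} A. Neeman, \emph{Ueda theory: theorems and problems}, Mem. Amer. Math. Soc. 81 (1989), no. 415.

\bibitem{Siu} Y.-T. Siu, \emph{Every Stein subvariety admits a Stein neighborhood}, Invent. Math. 38 (1976), 89--100.

\bibitem{Tho} O. Thom, \emph{Formal classification of two-dimensional neighborhoods of genus $g\geq2$ curves with trivial normal bundle}, arXiv:1807.01046.

\bibitem{Ued} T. Ueda, \emph{On the neighborhood of a compact complex curve with topologically trivial normal bundle}, J. Math. Kyoto Univ. 22 (1982), 583--607.

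\end{thebibliography}

\end{document}
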